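# Odd–even dichotomy in the limit cycles of modified Emden oscillators with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The damped modified Emden oscillators of integer power $q$ form a solvable three-parameter subfamily of
$$\ddot x+(a+bx^q)\dot x+\lambda x+\gamma x^{q+1}+\beta x^{2q+1}=0 .$$
We show that an odd–even dichotomy holds throughout this five-parameter family. For every $q$, the maximum number of limit cycles over all real coefficients is exactly one if $q$ is odd and exactly three if $q$ is even. No assumption is made on the number of equilibria or the strength of the damping. For odd $q$ the cycle is hyperbolic and can occur only in an explicit parameter region, on whose boundary the solvable oscillators lie. For a single equilibrium we also extend the known classification of dynamical regimes, including the decay laws $t^{-1/q}$ and $t^{-1/(2q)}$ and the threshold for blow-up.

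## 1. Introduction

We consider the Liénard equations
$$\ddot x+f(x)\dot x+g(x)=0,\qquad f=a+bx^q,\quad g=xP(x^q),\quad P(z)=\lambda+\gamma z+\beta z^2, \tag{1.1}$$
where $q$ is a positive integer and the five coefficients are real. Chandrasekar *et al.* [1] identified integrable members of this family. The $c$-deformed modified Emden oscillators correspond to
$$a=2c,\quad b=(q+2)k,\quad \lambda=\omega^2+c^2,\quad \gamma=2kc,\quad \beta=k^2, \tag{1.2}$$
and are linearized by the nonlocal transformation of [2].

De la Cruz and Rosu [3] solved (1.2) by commutative factorization and classified its dynamics by the parity of $q$. For odd $q$ they found an isochronous centre at $c=0$ and blow-up for $c<0$. For even $q$ they found decay as $t^{-1/q}$ at $c=0$ and a limit cycle for $c<0$. Further solvable families were given in [4,5]. These analyses use explicit solutions, which are not available for general coefficients.

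For arbitrary coefficients, the case $q=1$ is the cubic Liénard equation with linear damping. Uniqueness of its limit cycle was proved by Dumortier and Rousseau [6] and Dumortier and Li [7]. The case $q=2$ was studied by Chen, Chen, Jia and Tang [8,9], who for $\beta>0$ obtained the bound four and conjectured that the maximum is three. Very recently, Cao, Chen and Tang [10] gave criteria for at most one or two cycles in arbitrary degree, under the hypothesis of a single potential well. We know of no sharp bound for (1.1) with any $q\ge3$.

**Theorem.** *Let $q$ be any positive integer.*

*(a) If $q$ is odd, (1.1) has at most one limit cycle. If there is one, then $b\neq0$ and*
$$a\,\big[b\gamma-(q+2)a\beta\big]\,P(-a/b)>0. \tag{1.3}$$
*The cycle is hyperbolic, and it attracts if and only if $aP(-a/b)<0$.*

*(b) If $q$ is even, (1.1) has at most three limit cycles, of which at most two surround the origin.*

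*(c) The bounds one and three are attained for every $q$ of the corresponding parity.*

The bracket in (1.3) vanishes identically on (1.2). The absence of limit cycles for odd $q$ in [3] is therefore a borderline case of (a).

Several ideas in the proof come from earlier work. The use of $\int f\,dx$ as a coordinate, and the rescaling of one half of an orbit, follow Coppel [11] and [7]. Lemma 1 is a form of Filippov's classical comparison of potentials. The use of enclosed area as the independent variable in Section 4 is borrowed from isoperimetric comparison arguments [12]. Fitting half-orbits by a model family and transporting the fit is the strategy of [13,10]. Those papers use the potential as coordinate, which requires a single well. We use a different coordinate and a different model, and we prove the estimates needed for them.

Section 2 splits closed orbits into arcs, and Section 3 compares such arcs. Section 4 treats odd $q$. Sections 5 and 6 treat even $q$, and Section 7 shows that the bounds are attained. Dynamical regimes and an application are given in Sections 8 and 9, followed by the conclusions in Section 10. An Appendix contains the estimates for the linear model.

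## 2. From the Liénard equation to a pair of arcs

Write $F=\int_0^xf$ and $G=\int_0^xg$. A closed orbit in the $(x,\dot x)$ plane consists of an upper and a lower graph over an interval $[x_L,x_R]$, with $g(x_L)<0<g(x_R)$.

If $f\equiv0$, the equation is Hamiltonian and has no limit cycles. Otherwise $f$ must change sign in $(x_L,x_R)$, because $\oint f\dot x^2dt=0$. We may thus assume that $b\ne0$, and that $ab<0$ if $q$ is even. The case of odd $q$ with $a=0$ is settled in Proposition 1.

In all other cases, we measure $x$ in units of $(-a/b)^{1/q}$ and replace $t$ by $-at$. This reverses time if $a>0$. The equation then has
$$f=x^q-1,\qquad F=\frac{x^{q+1}}{q+1}-x,\qquad g=\kappa fF+\mu xf+\nu x, \tag{2.1}$$
where
$$\kappa=\frac{(q+1)\beta}{b^2},\qquad \mu=\frac{(q+2)a\beta-b\gamma}{ab^2},\qquad \nu=\frac{P(-a/b)}{a^2}.$$
Condition (1.3) becomes $\mu\nu<0$. Through Section 7 we use this normalization, so that, with $z=x^q$,
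$$P(z)=\kappa(z-1)\Big(\frac z{q+1}-1\Big)+\mu(z-1)+\nu. \tag{2.2}$$

### 2.1 The two forces

Put $u=F(x)$ and $u_0=F(1)<0$. Let $x_+(u)\ge1$ and $x_-(u)\le1$ be the inverse branches of $F$. For even $q$ we use only $x\ge0$, so that $x_-$ is defined for $u_0\le u\le0$. For either parity $x_-(0)=0$.

On these branches $g/f$ defines two *forces*
$$\phi_\pm(u)=\kappa u+\psi_\pm(u),\qquad \psi=\mu x+\nu\xi,\qquad \xi=x/f .$$
Their derivatives are given by
$$\frac{d\psi}{du}=\frac\mu f-\nu\eta,\qquad \eta=\frac{q-1}{f^2}+\frac q{f^3}=\frac{1+(q-1)z}{(z-1)^3}. \tag{2.3}$$
Consequently, if $\mu\nu<0$,
$$\mu\psi_+'>0\ \text{ for all }u,\qquad \mu\psi_-'<0\ \text{ for }u\le0,\qquad \operatorname{sgn}\psi_-=-\operatorname{sgn}(\mu u). \tag{2.4}$$

### 2.2 Arcs

An *arc* $\Gamma$ of a force $\phi$, with base $u_0$ and top $m$, is a pair of continuous functions $p,n$ on $[u_0,m]$, positive on $[u_0,m)$, such that
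$$pp'=-p-\phi,\qquad nn'=n-\phi,\qquad p(m)=n(m). \tag{2.5}$$
The arc is *free* if $p(m)=0<\phi(m)$ and *reflected* if $p(m)>0$. A free arc is an excursion of $u_{\tau\tau}+u_\tau+\phi(u)=0$ with outgoing speed $p$ and returning speed $n$.

Two arcs are *matched* if they have the same base and the same values of $p$ and $n$ there. We define the area and the duration above the level $u$ by
$$s(u)=\frac{p^2-n^2}2=\int_u^m(p+n)\,du,\qquad T(u)=\int_u^m\Big(\frac1p+\frac1n\Big)du .$$
When no level is indicated, $T$ means $T(u_0)$.

For odd $q$, the line $x=1$ cuts every closed orbit into matched free arcs $\Gamma_\pm$ of $\phi_\pm$. Here $p$ and $-n$ are the values of $\dot x$ on the upper and lower graphs. Moreover,
$$\oint f\,dt=T_+-T_- . \tag{2.6}$$
The orbit is hyperbolic and attracting if this number is positive, and hyperbolic and repelling if it is negative.

For even $q$ the same description applies to closed orbits in $x>0$. We call these orbits and their mirror images *small*. Any other closed orbit surrounds the origin. It encloses the same area as its image under $(x,\dot x)\mapsto(-x,-\dot x)$, so the two curves meet and hence coincide. We call such an orbit *symmetric*. Its right half consists of a free arc $\Gamma_+$ and a matched reflected arc $\Gamma_-$ with top $m_-=0$, and $\oint f\,dt=2(T_+-T_-)$.

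### 2.3 Two exclusion principles

**Lemma 1.** *Let $\Gamma_1,\Gamma_2$ be matched, and put $G_i=\int_{u_0}^u\phi_i$. If $G_1>G_2$ on $(u_0,\min m_i]$, then $\Gamma_2$ is not free.*

*Proof.* Set $E_i=p_i^2/2+G_i$ and $\tilde E_i=n_i^2/2+G_i$. By (2.5),
$$(E_1-E_2)'=\frac{2[(G_1-G_2)-(E_1-E_2)]}{p_1+p_2},\qquad (\tilde E_2-\tilde E_1)'=\frac{2[(G_1-G_2)+(\tilde E_2-\tilde E_1)]}{n_1+n_2}.$$
Both differences vanish at $u_0$, so both are positive above it. Their sum is $s_1-s_2$, which forces $m_1>m_2$. At $m_2$ we then have $n_2^2/2=\tilde E_2-G_2>\tilde E_1-G_1>0$. ∎

**Proposition 1.** *If $\mu\nu\ge0$ and $(\mu,\nu)\ne(0,0)$, no closed orbit consists of two free arcs. If $\mu=\nu=0$, there is no limit cycle. For odd $q$ and $a=0\neq b$, there is no limit cycle, and closed orbits require $\gamma=0$.*

*Proof.* We have
$$G(x_+)-G(x_-)=\mu\int_{u_0}^u(x_+-x_-)\,du+\frac\nu2\,(x_+^2-x_-^2). \tag{2.7}$$
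Also $x_+>|x_-|$, because $F(|x|)<F(x)$ for odd $q$ and $x<0$. Lemma 1 gives the first assertion.

If $\mu=\nu=0$, the two forces coincide. A free arc cannot then be matched with a reflected one. Every free arc near a closed orbit is matched with a copy of itself, so closed orbits are not isolated.

For odd $q$ and $a=0$, scale time so that $b=1$ and cut the orbit at $x=0$. Then $x_-=-x_+$ and $G(x_+)-G(x_-)=2\gamma x_+^{q+2}/(q+2)$. The same two arguments apply. ∎

**Lemma 2.** *Let $\Omega$ be a compact invariant set of positive area. The mean value of $f$ cannot be positive on all the equilibria and closed orbits in $\Omega$. Nor can it be negative on all of them.*

*Proof.* The divergence of the flow is $-f$, and the area of $\Omega$ is preserved. Hence, for each $t>0$, some orbit in $\Omega$ has $\int_0^tf\,dt\le0$. A weak limit of the corresponding time averages is an invariant probability measure for which $f$ has nonpositive mean. Some ergodic component has the same property.

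By Poincaré recurrence and the Poincaré–Bendixson theorem, an ergodic probability measure of a planar flow is carried by an equilibrium or a closed orbit. This proves the first assertion, and time reversal gives the second. ∎

## 3. Comparison of arcs by scaling

We write $\Gamma_1\le\Gamma_2$ at a level if $p_1\le p_2$ and $n_1\le n_2$ there, and similarly for strict inequality. On any interval where $\Gamma_1<\Gamma_2$, the first arc has the longer duration.

A function has *type* $(+,-)$ with switch $w$ if it is positive to the left of $w$ and negative to the right. Either part may be empty. Strictly decreasing functions have this type. So do strictly concave functions that are nonnegative at the left endpoint.

**Lemma 3.** *Let two arcs be defined on $[u_1,u_2]$.*

*(a) If $\phi_1>\phi_2$ in the interior and $\Gamma_1\le\Gamma_2$ at $u_1$, then $\Gamma_1<\Gamma_2$ on $(u_1,u_2]$.*

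*(b) If $\phi_1<\phi_2$ in the interior and $\Gamma_1\le\Gamma_2$ at $u_2$, then $\Gamma_1<\Gamma_2$ on $[u_1,u_2)$.*

*In particular, if $\phi_1-\phi_2$ has type $(+,-)$ and $\Gamma_1\le\Gamma_2$ at both ends, then $\Gamma_1<\Gamma_2$ in the interior.*

*Proof.* The difference $y=(p_2^2-p_1^2)/2$ satisfies $y'=-2y/(p_1+p_2)+\phi_1-\phi_2$. The coefficient is integrable because durations are finite, so variation of constants gives the claims. The equation for $n$ differs only in the sign of this coefficient. ∎

An affine change of $u$ with factor $\rho>0$, together with multiplication of $p,n,\phi$ by $\rho$, maps arcs to arcs. Such a *rescaling* preserves durations and the slopes of the force. We mark rescaled objects with a tilde.

**Lemma 4.** *Let $\Gamma_1,\Gamma_2$ be matched, with $\Gamma_1$ free. Suppose that $\phi_1-\phi_2$ has type $(+,-)$ on the common domain of the forces, with switch $w$. Then $m_1>m_2$. Moreover, $T_1>T_2$ in each of the following cases:*

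*(i) $w\ge m_2$;*

*(ii) $\phi_1'(u)<\phi_2'(u')$ for all $u\in(u_0,m_1)$ and $u'\in(u_0,m_2)$;*

*(iii) $\phi_1/(u-c)$ is strictly decreasing on $(c,m_1)$ for some $c\in[u_0,w]$;*

*(iv) $\Gamma_2$ is free, and $\phi_2/(u-c)$ is defined and strictly decreasing on $(c,m_1)$ for some $c\in[u_0,w]$.*

*Proof.* If $m_1\le m_2$, Lemma 3 gives $\Gamma_1<\Gamma_2$ on $(u_0,m_1)$. This is impossible because $s_1(u_0)=s_2(u_0)$. Hence $m_1>m_2$.

Lemma 3(a) gives $\Gamma_1<\Gamma_2$ on $(u_0,\min(w,m_2)]$. This proves (i), and in (iii) and (iv) we may assume $w<m_2$.

For (ii), rescale $\Gamma_2$ about $u_0$ so that its top is $m_1$. The factor exceeds one, so $\Gamma_1\le\tilde\Gamma_2$ at both ends. Since $\phi_1-\tilde\phi_2$ is strictly decreasing, $\Gamma_1<\tilde\Gamma_2$ in between.

For (iii), shrink $\Gamma_1$ about $c$ so that its top is $m_2$. Then $\tilde\phi_1<\phi_1$ on $(c,m_2)$, and Lemma 3(b) gives $\tilde\Gamma_1<\Gamma_1$ there. Thus $\tilde\Gamma_1<\Gamma_2$ on $(c,w]$. On $(w,m_2)$ the same inequality follows from $\tilde\phi_1<\phi_1<\phi_2$ and Lemma 3(b). Hence $T_1(c)>T_2(c)$, while $\Gamma_1\le\Gamma_2$ below $c$.

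For (iv), expand $\Gamma_2$ about $c$ so that its top is $m_1$. Now $\tilde\phi_2>\phi_2$. Lemma 3(b) gives $\Gamma_2<\tilde\Gamma_2$ on $(c,m_2)$ and $\Gamma_1<\tilde\Gamma_2$ on $(w,m_1)$. We conclude as in (iii). ∎

**Lemma 5.** *Let $\Gamma_1,\Gamma_2$ be matched free arcs, and let $c_i\in(u_0,m_i)$ with $c_1\ge c_2$. Suppose that $\phi_1-\kappa(u-c_1)$ has the sign of $c_1-u$, and that $\phi_2-\kappa(u-c_2)$ has the sign of $u-c_2$. Then $T_1>T_2$.*

*Proof.* Rescale the part of $\Gamma_2$ over $[u_0,c_2]$ onto $[u_0,c_1]$. The factor is at least one and $\tilde\phi_2<\kappa(u-c_1)<\phi_1$, so Lemma 3(a) gives $\Gamma_1<\tilde\Gamma_2$.

Separately, rescale the part over $[c_2,m_2]$ onto $[c_1,m_1]$. There $\tilde\phi_2>\kappa(u-c_1)>\phi_1$, so Lemma 3(b) gives $\Gamma_1<\tilde\Gamma_2$. Adding the two durations proves the claim. ∎

## 4. The odd powers: at most one limit cycle

Let $q$ be odd. By Proposition 1 we may assume $\mu\nu<0$. In the next two lemmas, the subscripts $1,2$ denote evaluation at points $x_1<1<x_2$. Thus $\phi_1=\phi_-(u_1)$ and $\phi_2=\phi_+(u_2)$.

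**Lemma 6.** *If $\xi_2\ge\xi_1$, then $\phi_+'(u_2)-\phi_-'(u_1)$ has the sign of $\mu$. Furthermore, $\phi_+-\phi_-$ has exactly one zero $u^*$. It has the sign of $\nu$ below $u^*$ and the sign of $\mu$ above.*

*Proof.* Since $1/f_2>0>1/f_1$, by (2.3) it suffices for the first claim to show that $\eta_2>\eta_1$. This is clear if $\eta_1\le0$.

Otherwise $q\ge3$ and $z_1<-1/(q-1)$, so $\xi_1>0$. With $y=1/z$, one has
$$\frac{\eta^{\,q-1}}{\xi^{\,2q}}=(q-1+y)^{q-1}(1-y)^{3-q}.$$
The right side is strictly increasing on $(1-q,1)$, and $1-q<y_1<0<y_2<1$. Hence $\eta_2>\eta_1$.

At a zero of $\phi_+-\phi_-$ we have $\mu(x_2-x_1)+\nu(\xi_2-\xi_1)=0$, so $\xi_2>\xi_1$. The derivative at every zero therefore has the sign of $\mu$. The difference has the sign of $\nu$ near $u_0$ and the sign of $\mu$ for large $u$, which completes the proof. ∎

For $q\geq3$, the function $\psi_-$ need not be monotone in $u>0$. The following algebraic fact handles the case that rescaling does not cover.

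**Lemma 7.** *Suppose that $\kappa>0$ and $0<q\mu<-\nu$. Let $x_1<0$, $\phi_1\le\phi_2$ and $u_1>u_2$. If $\mu<\kappa$, assume also that $G_1<G_2$. Then:*

*(a) if $\mu<\kappa$, one has $\phi_2>0$;*

*(b) if $\phi_1=\phi_2$, one has $\phi_+'(u_2)>\phi_-'(u_1)$.*

*Proof.* Put $X=x^{q+1}/(q+1)\geq0$. Then
$$\phi_2-\phi_1=\kappa(X_2-X_1)+(\mu-\kappa)(x_2-x_1)+\nu(\xi_2-\xi_1). \tag{4.1}$$
If $|x_1|\ge x_2$, then $\xi_1<\xi(|x_1|)\le\xi_2$, because $\xi$ decreases on $(1,\infty)$. If $|x_1|<x_2$, $\mu\ge\kappa$ and $\phi_1=\phi_2$, then (4.1) gives $\xi_2>\xi_1$. By Lemma 6, this proves (b) when $\mu\ge\kappa$.

Now let $\mu<\kappa$. Then $|x_1|<x_2$, since otherwise (4.1) would be negative. The linear coefficient of $P$ is $\mu-\kappa(q+2)/(q+1)<0$, so
$$G(|x_1|)<G_1<G_2 .$$
If $\phi_2\le0$, then also $\phi_1\le0$, and both $P(z_1)$ and $P(z_2)$ are nonpositive. By convexity, $P\le0$ on $[z_1,z_2]$. This gives $G_2\le G(|x_1|)$, a contradiction, and proves (a).

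The force $\phi_+$ is increasing, and $\phi_+(0)$ has the sign of $q\mu+\nu<0$. Hence $u_1>u_2>0$. Put $\bar x=(x_1+x_2)/2>0$ and $\bar u=(u_1+u_2)/2>0$. Integration of (2.1) gives
$$\begin{aligned}G_2-G_1={}&\bar u\,\big[\mu(x_2-x_1)-\kappa(u_1-u_2)\big]\\&-\mu\bar x(u_1-u_2)-\mu\int_{x_1}^{x_2}X\,dx+(\mu+\nu)\,\bar x(x_2-x_1).\end{aligned}$$
The last three terms are negative, so the bracket is positive. If $\phi_1=\phi_2$, the bracket equals $-\nu(\xi_2-\xi_1)$. Thus $\xi_2>\xi_1$, and Lemma 6 gives (b). ∎

**Proposition 2.** *On every closed orbit, $T_+-T_-$ has the sign of $\nu$.*

*Proof.* In Lemmas 4 and 5 we take $(\Gamma_1,\Gamma_2)=(\Gamma_+,\Gamma_-)$ if $\nu>0$, and the opposite order if $\nu<0$. By Lemma 6, $\phi_1-\phi_2$ has type $(+,-)$ with switch $u^*$.

If $m_-\le0$, the claim follows from (2.4) and Lemma 4(ii). We therefore assume $m_->0$.

**Case $\nu>0$, $u^*\ge0$.** For $u>0$,
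$$\frac{\phi_-(u)}u=\kappa+\frac{|\mu|+\nu/(1-z)}{1-z/(q+1)},\qquad z=x_-^q<0 .$$
This is strictly decreasing in $u$, so Lemma 4(iv) applies with $c=0$.

**Case $\nu>0$, $u^*<0$.** Here $\phi_+(0)<\phi_-(0)=0$, and $m_+>m_->0$ by Lemma 4. Hence $\phi_+$ has a zero $c_1\in(0,m_+)$. By (2.4), Lemma 5 applies with $c_2=0$.

When $\nu<0$, we have $0<\phi_-(m_-)<\kappa m_-$, so $\kappa>0$. Then $\phi_+$ increases from $-\infty$, with $\phi_+'>0$.

**Case $\nu<0$, $u^*\le0$.** Here $\phi_+(0)\ge0$, so $\phi_+$ has a zero $c_2\le0$, and $c_2<m_+$. Lemma 5 applies with $c_1=0$.

**Case $\nu<0$, $u^*>0$.** Now $\phi_+(0)<0$, that is, $q\mu<-\nu$. Parametrize both arcs by the area $s\in[0,S]$, where $S$ is their common area at the base. With $h=p+n$, we have
$$pn=N(h,s):=\frac{h^2}4-\frac{s^2}{h^2},$$
and (2.5) becomes
$$\frac{du}{ds}=-\frac1h,\qquad \frac{dh}{ds}=\frac{\phi}{N},\qquad \frac{d}{ds}\Big(\frac{p^2+n^2}2+2G\Big)=\frac{2s}{h^2},\qquad T=\int_0^S\frac{ds}N. \tag{4.2}$$
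Since $N$ increases with $h$, it suffices to prove that $h_-<h_+$ on $(0,S)$. This holds near $S$, where $\phi_->0>\phi_+$.

Suppose that there is a largest $s_2\in(0,S)$ with $h_-=h_+$. Put
$$\Delta\phi=\phi_+(u_+)-\phi_-(u_-),\qquad \Delta G=G(x_+)-G(x_-),$$
where the two arcs are evaluated at the same $s$. At $s_2$ the arcs have the same $p$ and $n$, so (4.2) gives
$$u_->u_+,\qquad \Delta G=\int_{s_2}^Ss\,(h_-^{-2}-h_+^{-2})\,ds>0,\qquad \Delta\phi\ge0 .$$
It follows that $\phi_-(u_-)<\phi_+(u_-)$ at $s_2$. Thus $u_->u^*>0$ for all $s\le s_2$.

Let $[s_1,s_2]\subset[0,s_2]$ be the maximal interval, possibly a point, on which $\Delta\phi\ge0$. Scalar comparison in (4.2) gives $h_-\ge h_+$ on its part with $s>0$. Use $u_-$ as parameter, so that
$$r:=\frac{du_+}{du_-}=\frac{h_-}{h_+}\ge1 .$$
Near a free top, $h^3\sim12\phi(m)s$. Hence $r$ extends continuously to $s=0$, with $r(0)^3=\phi_-(m_-)/\phi_+(m_+)$.

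If $\mu<\kappa$, Lemma 7(a) gives $\phi_+>0$ at $s_2$, and hence for all $s\le s_2$. Therefore
$$\frac{d\,\Delta G}{du_-}=\Delta\phi+(r-1)\phi_+\ge0,$$
and $\Delta G$ remains positive on $[s_1,s_2]$.

At any zero of $\Delta\phi$ in this interval we have $u_->u_+$. Indeed, $u_-\le u_+$ would give $\phi_-(u_-)<\phi_+(u_-)\le\phi_+(u_+)$. Lemma 7(b) therefore applies at such a zero, and
$$\frac{d\,\Delta\phi}{du_-}=r\phi_+'-\phi_-'>0 .$$
Thus $\Delta\phi$ cannot return to zero as $s$ decreases. It follows that $s_1=0$ and $\Delta\phi(0)>0$. But $r(0)\ge1$ means that $\Delta\phi(0)\le0$. This contradiction shows that $T_->T_+$. ∎

**Proof of Theorem (a).** By Propositions 1 and 2 and (2.6), only uniqueness remains. Suppose that there are two closed orbits. Both surround the point $(1,0)$, so they bound a compact invariant annulus. By Lemma 2, it suffices to show that $f$ has the sign of $\nu$ at every equilibrium in this annulus.

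The function $g$ has the sign of $zP(z)$, a polynomial of degree at most three. It is negative at both left turning points and positive at both right turning points. The inner orbit encloses at least one zero. An equilibrium in the annulus therefore requires two more zeros, counted with multiplicity, on the same side of the inner orbit. All three zeros then lie within the outer orbit, which forces $\kappa>0$.

If $\nu>0>\mu$, (2.2) gives $P>0$ for $z\le1$. The two additional zeros must then lie in $x>1$, where $f>0$.

If $\nu<0<\mu$, then $\phi_+'>0$, so $g$ has only one zero in $x>1$, and it is simple. The two additional zeros must then lie in $x<1$, where $f<0$. ∎

## 5. Fitting an arc with a damped linear oscillator

For $K\in\mathbb R$, let $\Sigma(\tau)$ solve $\Sigma''+(K-\tfrac14)\Sigma=0$ with $\Sigma(0)=0$ and $\Sigma'(0)=1$. For $T>0$, put
$$I_\pm=\int_0^Te^{\pm\tau/2}\,\Sigma(T-\tau)\,d\tau,\qquad R(K,T)=I_+/I_- .$$
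Elementary integration gives
$$KI_\pm=e^{\pm T/2}-\Sigma'(T)\mp\tfrac12\Sigma(T). \tag{5.1}$$

**Lemma 8.** *On the open set where $(K-\frac14)T^2<4\pi^2$ and $I_->0$,*
$$R_K>0,\qquad R_T>0,\qquad \partial_K\big[\Sigma(T)\,(R-1/R)\big]<0 .$$
*For each fixed $T$, the function $R$ takes every value in $(1,\infty)$ exactly once on this set.*

The proof is in the Appendix.

Given $p>n>0$ and $T>0$, the equation $R(K,T)=p/n$ thus defines a smooth function $K(p,n,T)$, with $K_T<0$. Put $\Phi=p\Sigma(T)/I_+$ and consider the linear force $\Phi+K(u-c)$. The solution leaving the level $c$ with speed $p$ is
$$u(\tau)-c=pe^{-\tau/2}\Sigma(\tau)-\Phi\int_0^\tau e^{-\tau'/2}\Sigma(\tau')\,d\tau' .$$
It returns to $c$ at time $T$, and by (5.1) its speed then is $pI_-/I_+=n$. Its velocity vanishes exactly once in $(0,T)$, because $(K-\frac14)T^2<4\pi^2$. It is therefore a free arc, which we call the *linear fit* of the data $(p,n,T)$.

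Next, vary an arc of a fixed force, using $W=p^2/2$ at a fixed level as parameter. For reflected arcs the top is held fixed. The variational equations of (2.5) give
$$\partial_W(n^2/2)=e^{-T}. \tag{5.2}$$
Define $Y=-e^{T/2}\partial_WT$. If the level is lowered along a given arc and $\sigma=m-u$, the same variational equations give
$$\frac{dY}{d\sigma}=\frac12\Big(\frac1n-\frac1p\Big)Y+\frac{e^{T/2}}{p^3}+\frac{e^{-T/2}}{n^3}. \tag{5.3}$$
The force does not appear in this equation.

For a free arc, the variation of $u(\tau)$ with respect to $p$ is $e^{-\tau/2}J(\tau)$, where
$$J''+\big(\phi'(u(\tau))-\tfrac14\big)J=0,\qquad J(0)=0,\quad J'(0)=1 .$$
Hence $Y=-J(T)/(pn)$. For the linear fit, $Y$ equals
$$\Xi(p,n,T):=-\frac{\Sigma(T)}{pn}=-\frac{\Sigma(T)(R-1/R)}{2s}. \tag{5.4}$$

**Proposition 3.** *Let $\nu<0<\mu$. At the base $u_0$, free arcs of $\phi_+$ satisfy $Y<\Xi$, and reflected arcs of $\phi_-$ with top $0$ satisfy $Y>\Xi$. Their fitted slopes $K_\pm$ satisfy*
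$$\frac{dK_+}{dW}<0<\frac{dK_-}{dW}. \tag{5.5}$$

*Proof.* By (2.3), $\phi_+$ is strictly concave, with $\phi_+'>\kappa$, and $\phi_-$ is strictly convex on $(u_0,0]$.

*Step 1: position of the fitted force.* Cut an arc $\Gamma$ at a level $c\in(u_0,m)$, and let $L$ be the linear fit of the part above $c$. We claim that $\phi_+(c)<\Phi$ in the first case and $\phi_-(c)>\Phi$ in the second.

Suppose otherwise. Take $(\Gamma_1,\Gamma_2)=(\Gamma,L)$ in the first case and $(L,\Gamma)$ in the second. Then $\phi_1-\phi_2$ is strictly concave and nonnegative at $c$. Lemma 4, with base $c$, gives $m_1>m_2$.

If $\Phi>0$, then $\phi_1$ is concave and positive at $c$. Thus $\phi_1/(u-c)$ is strictly decreasing, and Lemma 4(iii) gives $T_1>T_2$.

If $\Phi\le0$, rescale $L$ about $c$ so that its top agrees with that of $\Gamma$. Its force becomes $\rho\Phi+K(u-c)$, with $\rho>1$ in the first case and $\rho<1$ in the second. In both cases $\phi_1-\phi_2$ remains strictly concave and nonnegative at $c$, and $\Gamma_1\le\Gamma_2$ at both ends. Lemma 3 again gives $T_1>T_2$.

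Since an arc and its fit have equal durations, the claim follows.

*Step 2: transport.* Along an arc,
$$p_\sigma=1+\phi/p,\qquad n_\sigma=-1+\phi/n,\qquad T_\sigma=1/p+1/n .$$
The fit at a given level obeys the same equations with $\Phi$ in place of $\phi$, and along it $\Xi$ satisfies (5.3). Subtracting, we obtain
$$\frac{d(Y-\Xi)}{d\sigma}=\frac12\Big(\frac1n-\frac1p\Big)(Y-\Xi)-(\phi-\Phi)\,Z\Xi,\qquad Z=\frac1p\partial_p+\frac1n\partial_n. \tag{5.6}$$
The derivation $Z$ fixes $s$ and $T$ and decreases $p/n$. Lemma 8 and (5.4) therefore give $Z\Xi<0$. By Step 1, the source term in (5.6) is negative for $\phi_+$ and positive for $\phi_-$. The coefficient of $Y-\Xi$ is integrable.

*Step 3: behaviour at the top.* For a reflected arc, $Y\to0$ as $\sigma\to0$. Since $\Sigma(T)\ge-T$, we also have $\Xi\le T/(pn)\to0$. Hence $\liminf(Y-\Xi)\ge0$.

For a free arc of $\phi_+$, the fit has $K>\kappa$. Otherwise Lemma 4(ii) would make its duration longer than that of the arc. Consequently $\Sigma(T)\le T+O(T^3)$ as $\sigma\to0$. Also $J(T)=T+O(T^3)$, and $pn$ is of exact order $T^2$. Thus
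$$\limsup\,(Y-\Xi)=\limsup\frac{\Sigma(T)-J(T)}{pn}\le0 .$$

Integrating (5.6) gives the two strict inequalities. They extend to $u_0$, because $p,n,T,Y$ are continuous there and the source term keeps its sign.

Finally, by (5.2), the derivative of $(p,n,T)$ with respect to $W$ is $(1/p,\ e^{-T}/n,\ -e^{-T/2}Y)$. For the family of arcs of the fitted linear force, $Y=\Xi$ and $K$ is constant. Hence
$$\frac{dK}{dW}=-K_T\,e^{-T/2}(Y-\Xi),$$
which proves (5.5). ∎

## 6. The even powers: at most three limit cycles

Let $q$ be even. By Proposition 1 we may assume $(\mu,\nu)\ne(0,0)$.

**Small cycles.** These require $\mu\nu<0$. By (2.4) and Lemma 4(ii), $T_+-T_-$ has the sign of $\nu$ on each of them.

Two closed orbits in $x>0$ would be nested. The annulus between them could contain no equilibrium, since otherwise the quadratic $P$ would have at least three zeros counted with multiplicity. Lemma 2 excludes such an annulus. There is thus at most one pair of small cycles.

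**Symmetric cycles for $\mu\le0$, $\nu\le0$.** By (2.7), $G(x_-)>G(x_+)$. Since $\Gamma_+$ is free, Lemma 1 shows that there are none.

**Symmetric cycles for $\nu>0$, or for $\nu=0<\mu$.** If $\mu\ge0$, then $\phi_+>\phi_-$ on $(u_0,0)$, and Lemma 4(i) applies. If $\mu<0$, Lemma 4(ii) applies. In both cases every symmetric cycle is hyperbolic and attracting.

Any equilibrium between two symmetric cycles lies in $|x|>1$, where $f>0$. By Lemma 2 there is at most one symmetric cycle, and hence at most three cycles in all.

**Symmetric cycles for $\nu<0<\mu$.** Suppose that there are at least two. Since $P(1)<0$ and $P$ is positive at the right turning point, each of them encloses exactly one zero of $P$ in $z>1$. There is no equilibrium between them.

For every value of $W$ between their values at $x=1$, the free arc of $\phi_+$ and the reflected arc of $\phi_-$ therefore exist. They are trapped between the corresponding arcs of the two cycles. On this interval define
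$$D(W)=\tfrac12\,(n_+^2-n_-^2)\big|_{u_0}.$$
The zeros of $D$ are the symmetric cycles, and $D'=e^{-T_+}-e^{-T_-}$ by (5.2).

At a zero of $D$ the two arcs have the same $p$ and $n$. Since $K_T<0$,
$$\operatorname{sgn}D'=\operatorname{sgn}(K_+-K_-). \tag{6.1}$$
If $D=D'=0$, they also have the same $T$ and the same $\Xi$. Proposition 3 then gives
$$D''=e^{-3T/2}(Y_+-Y_-)<0. \tag{6.2}$$
In particular, the zeros of $D$ are isolated.

If $D<0$ between consecutive zeros $W_1<W_2$, then $D'(W_1)\le0\le D'(W_2)$. This contradicts (6.1), because $K_+-K_-$ is strictly decreasing by (5.5). So $D>0$ between consecutive zeros, and by (6.2) both of them are simple. Three consecutive zeros are impossible, since the middle one would be a local minimum.

There are thus at most two symmetric cycles. If there are two, the inner one is hyperbolic and repelling.

It remains to exclude two symmetric cycles together with a pair of small ones. Consider the compact region inside the inner symmetric cycle and outside the two small cycles. Its only closed orbits are its three boundary curves, and $\oint f\,dt<0$ on each. Each small cycle encloses the one equilibrium with $|x|>1$ on its side, so the equilibria in the region have $|x|<1$ and $f<0$. This contradicts Lemma 2, and part (b) of the Theorem is proved. ∎

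## 7. Examples attaining the bounds

Consider
$$\ddot x+(x^q-1)\dot x+\Lambda x(x^q-z_*)=0,\qquad\Lambda>0,$$
for which $\kappa=0$, $\mu=\Lambda$ and $\nu=\Lambda(1-z_*)$.

At $z_*=1$, the equilibrium $(1,0)$ has purely imaginary eigenvalues. By Proposition 1 it is not a centre, so it is a focus. The trace at the equilibrium $x=z_*^{1/q}$ is $1-z_*$. Hence a closed orbit appears when $z_*$ moves slightly to the side that reverses the stability of the focus. It is hyperbolic by Sections 4 and 6. This gives one limit cycle for odd $q$ and two for even $q$.

For even $q$, take $z_*=1$ and rescale time by $\sqrt\Lambda$. For large $\Lambda$ the equation is a small perturbation of the Hamiltonian system with energy
$$E=\frac{v^2}2+\frac{x^{q+2}}{q+2}-\frac{x^2}2 .$$
On the outer ovals $E>0$, the first-order energy loss is proportional to $M(E)=\oint(x^q-1)v\,dx$. This is positive for large $E$. On the separatrix, $x(x^q-1)=-v\,dv/dx$, and integration by parts gives
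$$M(0^+)=-\frac43\int_0^{x_R}\frac{v^3}{x^2}\,dx<0 .$$
For large $\Lambda$ there is therefore a symmetric closed orbit. It is hyperbolic by the case $\nu=0<\mu$ of Section 6, so it persists when $z_*$ is moved to create the two small cycles. This proves part (c). ∎

## 8. Dynamical regimes for a single equilibrium

We return to the original coefficients and assume that
$$b>0,\qquad\beta>0,\qquad P(x^q)>0\ \text{ for all }x .$$
These conditions hold for (1.2) when $k>0$ and $\omega\ne0$. Put
$$a_*=\frac{b\gamma}{(q+2)\beta},\qquad C_j=2^{-j}\binom j{j/2},\qquad E=\frac{\dot x^2}2+G,\qquad A=\sqrt{2E/\lambda}.$$

**Proposition 4.** *For even $q$:*

- *If $a>0$, all solutions decay exponentially.*
- *If $a=0$, all nonzero solutions decay with $A\sim\big[qbC_q\,t/(q+2)\big]^{-1/q}$.*
- *If $a<0$, a unique limit cycle attracts all nonzero solutions.*

*For odd $q$:*

- *The origin is a centre if and only if $a=\gamma=0$.*
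- *If $a=0$ and $\gamma<0$, small nonzero solutions decay with*
$$A\sim\Big[\frac{2q\,b|\gamma|\,C_{2q+2}}{(q+2)\lambda}\,t\Big]^{-1/(2q)} .$$
*For $\gamma>0$ the same law holds in reversed time.*
- *A limit cycle can exist only if $a$ lies strictly between $0$ and $a_*$. If $b^2<4(q+1)\beta$, this condition is also sufficient.*
- *Some solution blows up in finite time if and only if $b^2\ge4(q+1)\beta$.*

The even case $a<0$ is the classical theorem of Liénard and Levinson–Smith [14]. The threshold $b^2=4(q+1)\beta$ is known from the classification of Liénard equations at infinity [15]. We include a direct argument for it.

*Proof.* For even $q$ and $a\ge0$, we have $\dot E=-f\dot x^2\le0$, and LaSalle's principle gives convergence to the origin. For $a>0$ the origin is a hyperbolic sink. For $a=0$, the change of $A$ over one turn, divided by the duration of the turn, is $-bC_qA^{q+1}(1+o(1))/(q+2)$. This gives the stated law.

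Let $q$ be odd. A centre requires $a=0$, and then Proposition 1 and reversibility give the criterion.

For $a=0$, rescaling $x$ by $A$ shows that the relative change of $E$ over a turn is analytic in $bA^q$, $\gamma A^q$ and $\beta A^{2q}$. It vanishes if $b=0$ or $\gamma=0$. Differentiating $-b\oint x^q\dot x\,dx$ with respect to $\gamma$ at fixed $E$ gives the leading change of $E$ as
$$\frac{b\gamma}{q+2}\oint x^{2q+2}dt .$$
The mean rate of change of $A$ is thus $b\gamma C_{2q+2}A^{2q+1}(1+o(1))/((q+2)\lambda)$, which gives the second decay law.

The necessary condition for a limit cycle is (1.3). For the remaining claims, put $v=\dot x$ and $\kappa=(q+1)\beta/b^2$. Then
$$g-\kappa fF=\frac{(q+2)\beta}b\,(a_*-a)\,x^{q+1}+O(|x|).$$

Suppose that $\kappa>1/4$. Then $Q=v^2+Fv+\kappa F^2$ is positive definite in $(F,v)$. Since $F$ is bounded below, the closed form $(v\,dF-F\,dv)/Q$ has a bounded single-valued primitive $\vartheta$ outside a compact set. The proper function $H=\ln Q+\vartheta$ satisfies
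$$\dot H=-\frac{2v\,(g-\kappa fF)}Q. \tag{8.1}$$
The right side is bounded, so all solutions are global.

Under the scaling $(x,v)\mapsto(\rho x,\rho^{q+1}v)$, large orbits converge to the closed orbits of $\ddot x+bx^q\dot x+\beta x^{2q+1}=0$. On these orbits $H$ is constant, and $\partial_v\vartheta=-F/Q<0$ for $x\ne0$. Hence $Q$ is larger on the upper graph than on the lower one, and $\oint x^{q+1}dx/Q<0$.

By (8.1), large orbits therefore spiral outward if $a<a_*$ and inward if $a>a_*$. The origin attracts if $a>0$ and repels if $a<0$. When $a$ lies strictly between $0$ and $a_*$, the Poincaré–Bendixson theorem gives a closed orbit. It is hyperbolic by Proposition 2.

Suppose finally that $\kappa\le1/4$. For large negative $x$, write $v=-(\frac12+\varepsilon)F$. Then
$$\frac{d\varepsilon}{d\ln F}=-\frac{\varepsilon^2+\kappa-\frac14+O(|x|^{-q})}{\frac12+\varepsilon}.$$
On the curve $\varepsilon=1/(4\ln F)$, this exceeds the slope $-4\varepsilon^2$ of the curve. The region $\varepsilon>1/(4\ln F)$ is thus positively invariant for large negative $x$. There $\dot x<-F/2$, which forces blow-up. ∎

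The solvable oscillators (1.2) have $a=a_*$ and $b^2=(q+2)^2\beta>4(q+1)\beta$. This accounts for the absence of limit cycles and the presence of singular solutions that were found in [3] for odd $q$. For even $q$ and $b=(q+2)k$, the decay law above reduces to the envelope of [3], and it is independent of $\lambda$, $\gamma$ and $\beta$.

## 9. A possible application

The magnon model for CrSBr discussed in [3] has $q=1$, $\gamma=0$, $b^2=9\beta$ and $\lambda>0$. With linear damping it falls outside the solvable family (1.2). Since $a_*=0$, Propositions 1 and 4 show that it has no periodic orbit for any nonzero linear damping, and that some of its solutions blow up.

The absence of periodic orbits for $q=1$ also follows from [6]. Our results show that it persists for every odd power, and that self-sustained oscillations in such a model require a restoring term $\gamma x^{q+1}$ with $ab\gamma>0$.

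## 10. Conclusions

The odd–even dichotomy of the modified Emden oscillators is a property of the whole family (1.1). For every power $q$, the maximum number of limit cycles is one in the odd case and three in the even case.

For odd $q$, all closed orbits in the region (1.3) have the same stability, and this leads to uniqueness. For even $q$, the monotonicity of a fitted linear stiffness allows at most two cycles around the origin, and two such cycles exclude any others.

For odd $q$ with a single equilibrium and $b^2<4(q+1)\beta$, the range of damping in which the cycle exists is determined exactly. In the remaining odd cases, (1.3) is a necessary condition, and we have not determined the exact range.

## Appendix: Monotonicity properties of the linear oscillator

We prove Lemma 8.

**The range $(K-\frac14)T^2<\pi^2$.** Here $\Sigma>0$ on $(0,T]$, so $I_+>I_->0$. The product formula for the sine gives
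$$\partial_K\ln\Sigma(\tau)=-\sum_{j\ge1}\frac{\tau^2}{j^2\pi^2-(K-\frac14)\tau^2}.$$
This is negative and strictly decreasing in $\tau$. The quotient $\Sigma'/\Sigma$ is also strictly decreasing.

The derivatives $\partial_K\ln I_\pm$ and $\partial_T\ln I_\pm$ are the averages of these two functions, evaluated at $T-\tau$, with weights $e^{\pm\tau/2}\Sigma(T-\tau)$. The ratio of the two weights increases with $\tau$. Hence $R_K>0$ and $R_T>0$.

The same monotonicity gives $\partial_K(\Sigma(T)/I_-)<0$, and $\partial_K\Sigma<0$ gives $\partial_K(I_+-I_-)<0$. Therefore
$$\Sigma(T)\,(R-1/R)=\frac{\Sigma(T)}{I_-}\,(I_+-I_-)\,(1+1/R)$$
is a product of three positive factors with negative $K$-derivatives.

**The range $\pi\le\theta<2\pi$, where $\theta=T\sqrt{K-1/4}$.** Put
$$t=\frac T2,\qquad y=-\frac{\sin\theta}\theta\in\Big[0,\frac1\pi\Big],\qquad \mathsf A=\cosh t-\cos\theta,\qquad \mathsf B=\sinh t+ty .$$
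By (5.1), $KI_\pm=\mathsf A\pm\mathsf B$. Hence $\varepsilon=\mathsf B/\mathsf A$ lies in $(0,1)$, and
$$R=\frac{1+\varepsilon}{1-\varepsilon},\qquad \Sigma(T)(R-1/R)=-4T\,\frac{y\,\varepsilon}{1-\varepsilon^2}.$$
Since $\partial_TI_\pm=\pm I_\pm/2+\Sigma(T)$ and $\Sigma(T)\le0$,
$$\partial_T\ln R=1+\Sigma(T)\,(1/I_+-1/I_-)>0 .$$

It remains to show that $\varepsilon$ and $y\varepsilon/(1-\varepsilon^2)$ have positive $\theta$-derivatives. If $y_\theta\ge0$, this follows from $\mathsf A_\theta=\sin\theta\le0$ and $\mathsf B_\theta=ty_\theta$, which do not vanish together.

If $y_\theta<0$, put $\ell=-y_\theta/y=1/\theta-\cot\theta>0$. Both claims follow from
$$\frac{1+\varepsilon^2}{1-\varepsilon^2}\,\frac{\varepsilon_\theta}\varepsilon>\ell .$$
Since $\varepsilon_\theta/\varepsilon=|\sin\theta|/\mathsf A-\ell ty/\mathsf B$, this is equivalent to
$$\ell\,\Big[\mathsf A\,\frac{1-\varepsilon^2}{1+\varepsilon^2}+\frac{\mathsf A\,ty}{\mathsf B}\Big]<|\sin\theta|. \tag{A1}$$

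The first term in the bracket equals $(\mathsf A-\mathsf B)(1+\varepsilon)/(1+\varepsilon^2)$, which is at most $\frac54(\mathsf A-\mathsf B)$. Since $\mathsf B\ge t$, the second is at most $ty+(\mathsf A-\mathsf B)y$. Moreover,
$$\mathsf A-\mathsf B+ty=e^{-t}-\cos\theta<1-\cos\theta .$$
The bracket is therefore less than $\frac85(1-\cos\theta)$.

With $w=(1-\cos\theta)/|\sin\theta|=-\tan(\theta/2)$, we have
$$\ell w=\frac{1-w^2}2+\frac w\theta\le\frac12+\frac1{2\theta^2}<\frac58 .$$
This proves (A1).

**The range of $R$.** Fix $T$. We have $I_+>0$ for all $K$ with $(K-\frac14)T^2\le4\pi^2$, while $I_-<0$ at $\theta=2\pi$. Hence $R\to+\infty$ at every finite endpoint of a $K$-interval of the domain. Since $R_K>0$, there can be no finite left endpoint, and the domain is a single half-line.

As $K\to-\infty$, the weight $\Sigma(T-\tau)$ concentrates at $\tau=0$, so $R\to1$. Thus $R$ increases from $1$ to $+\infty$. ∎
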